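\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Rord}{\mathcal{R}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[One-point projective limit sets]{One-point projective limit sets in $\PSL(2,\C)^q\times\PSL(2,\R)^r$: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

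\begin{document}

\begin{abstract}
Geninska showed that a finitely generated nonelementary subgroup of an irreducible arithmetic group in $\PSL(2,\C)^q\times\PSL(2,\R)^r$ has a one-point projective limit set exactly when its projections lie in arithmetic Fuchsian or Kleinian groups, and that such a subgroup is conjugate to a diagonal one.

We give a short proof. The triangle inequality, one trace computation and the parallelogram law replace the theorems of Link, Benoist and Dal'Bo--Kim used in the original argument. Finite generation is not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

An irreducible arithmetic lattice in $G=\PSL(2,\C)^q\times\PSL(2,\R)^r$ has many subgroups of infinite covolume. A Hilbert modular group, for instance, contains a diagonal copy of $\PSL(2,\Z)$, and it may also contain copies of nonarithmetic Hecke groups. Geninska \cite{Gen} found that the action at infinity tells these two kinds of subgroups apart.

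The invariant she uses is the projective limit set $P_\Gamma$. An orbit of $\Gamma\leq G$ can escape to infinity in $(\bbH^3)^q\times(\bbH^2)^r$ at different speeds in the different factors, and $P_\Gamma$ records the ratios of positive speeds that occur. Write $p_j$ for the projection of $G$ to its $j$-th factor, and call $\Gamma$ \textit{nonelementary} if every $p_j(\Gamma)$ is nonelementary. We prove the following statement, which is Theorem~\ref{T:Main} below.

\begin{thmA}
Let $\Gamma$ be a nonelementary subgroup of an irreducible arithmetic group in $\PSL(2,\C)^q\times\PSL(2,\R)^r$, where $q+r\geq2$. Then $P_\Gamma\neq\emptyset$, and the following are equivalent.
\begin{itemize}
\item[(i)] $P_\Gamma$ is a single point.
\item[(ii)] Some $p_j(\Gamma)$ lies in an arithmetic Fuchsian or Kleinian group.
\item[(iii)] Every $p_j(\Gamma)$ lies in an arithmetic Fuchsian or Kleinian group.
\item[(iv)] An element of $\GL(2,\C)^q\times\GL(2,\R)^r$ conjugates $\Gamma$ into
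$$\Diag(S)=\{(\sigma_1(s),\ldots,\sigma_{q+r}(s))\mid s\in S\},$$
where $S$ is an arithmetic Fuchsian or Kleinian group and each $\sigma_i$ is the identity or complex conjugation.
\end{itemize}
\end{thmA}

For finitely generated $\Gamma$ this is the main theorem of \cite{Gen}: Theorem~B there, together with its version for the projections. The results of \cite{Gen} on convexity and on the topology of the full limit set are not discussed here.

The proof in \cite{Gen} builds Schottky subgroups and applies Link's structure theorem \cite{Li02} to pass from limit points to translation lengths. It then determines Zariski closures and combines Benoist's theorem on the interior of the limit cone \cite{Be} with the density criterion of Dal'Bo and Kim \cite{DK00} and the classification of the automorphisms of $\PSL(2,\R)$ and $\PSL(2,\C)$. We use none of these results. Besides the basic theory of quaternion algebras we quote two textbook facts, stated in Sections~\ref{S:Lengths} and~\ref{S:Arithmetic}.

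In Section~\ref{S:Lengths} we show that two representations in $\PSL(2,\C)$ with proportional translation lengths, one of them nonelementary, are conjugate up to complex conjugation. This rigidity is known; see Kim \cite{Ki01} and Dal'Bo and Kim \cite{DK02}, and also Gu\'eritaud and Kassel \cite{GK}, who derive it from Benoist's theorem. The idea of reading boundary distances off translation lengths goes back to Otal \cite{Ot}. The argument closest to ours is Kim's proof for \emph{equal} lengths \cite{Ki95}, which also produces a distance-preserving boundary map. For proportional lengths this map raises distances to a power, as in the recent work of Duchesne and Simon \cite{DS}. We obtain the map from a single trace, on a single orbit, and show with the parallelogram law that the power is $1$.

In Section~\ref{S:Products} we show that $P_\Gamma$ is nonempty and that its closure contains all translation directions. Statements of this type are due to Benoist \cite{Be}, Link \cite{Li02,Li13} and Geninska \cite{Gen}. The inclusion that we need turns out to follow from the triangle inequality alone.

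Section~\ref{S:Arithmetic} contains the arithmetic. It rests on the construction of a quaternion algebra from a group, as in Takeuchi \cite{Ta}, Maclachlan and Reid \cite{MR} and \cite{Gen}. Theorem~A is deduced in Section~\ref{S:Main}.

\section{Translation lengths in $\PSL(2,\C)$ and $\PSL(2,\R)$}
\label{S:Lengths}

This section concerns one factor at a time. We view $\bbH^2$ as the vertical half-plane over $\R$ in the upper half-space $\bbH^3$, write $d$ for the hyperbolic distance, and fix $o\in\bbH^2$. Complex conjugation extends to the reflection of $\bbH^3$ in $\bbH^2$.

An element $g\in\PSL(2,\C)$ is represented by a matrix $(g_{ij})$ of determinant $1$, unique up to sign. If its eigenvalues are $\lambda^{\pm1}$ with $|\lambda|\geq1$, its \textit{translation length} is
$$\ell(g)=2\log|\lambda|=\lim_{N\to\infty}\frac{d(o,g^No)}{N}.$$
We call $g$ \textit{loxodromic} if $\ell(g)>0$, that is, if $\tr g\notin[-2,2]$. Since $\tr g=\lambda+\lambda^{-1}$, we have
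\begin{equation}\label{E:trace}
\bigl|\,|\tr g|-e^{\ell(g)/2}\,\bigr|\leq1.
\end{equation}

A subgroup of $\PSL(2,\C)$ is \textit{nonelementary} if it has no finite orbit in $\bbH^3\cup\partial\bbH^3$. This property passes to subgroups of finite index. A nonelementary group contains two loxodromic elements without a common fixed point \cite[Theorem~5.1.3]{Bea}.

\begin{proposition}\label{P:Rigidity}
Let $\rho,\rho'$ be homomorphisms from a group $\Gamma$ to $\PSL(2,\C)$, with $\rho(\Gamma)$ nonelementary. Suppose there is $\kappa>0$ such that $\ell(\rho'(g))=\kappa\,\ell(\rho(g))$ for all $g\in\Gamma$. Then $\kappa=1$ and
$$\rho'(g)=u\,\sigma(\rho(g))\,u^{-1}\qquad(g\in\Gamma),$$
where $u\in\GL(2,\C)$ and $\sigma$ is the identity or complex conjugation. If both images lie in $\PSL(2,\R)$, one can take $u\in\GL(2,\R)$ and $\sigma=\mathrm{id}$.
\end{proposition}

\begin{proof}
We write $g$ for $\rho(g)$ and $g'$ for $\rho'(g)$. Choose loxodromic elements $a,b$ without a common fixed point. Then $b'$ is loxodromic too. After conjugating $\rho$ and $\rho'$ separately, we have
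$$b(z)=mz,\qquad b'(z)=m'z,\qquad |m|=e^{\ell(b)}>1,\qquad |m'|=|m|^\kappa.$$
Since $a$ fixes neither $0$ nor $\infty$, we have $a_{12}a_{21}\neq0$.

\medskip
\textbf{Step 1: matrix entries.} For every $g\in\Gamma$,
$$\tr(g\,b^Na\,b^{-N})=m^Ng_{21}a_{12}+g_{11}a_{11}+g_{22}a_{22}+m^{-N}g_{12}a_{21}.$$
By \eqref{E:trace} it follows that
$$|g_{21}a_{12}|=\lim_{N\to\infty}|m|^{-N}e^{\ell(g\,b^Na\,b^{-N})/2}.$$
The same formula holds for $\rho'$, and there each term of the sequence is raised to the power $\kappa$. Hence $|g'_{21}a'_{12}|=|g_{21}a_{12}|^\kappa$. Taking $g=a$ shows that $a'_{12}\neq0$. So there is a constant $C>0$ with
\begin{equation}\label{E:entries}
|g'_{21}|=C\,|g_{21}|^\kappa\qquad(g\in\Gamma).
\end{equation}

\medskip
\textbf{Step 2: the orbit of $\infty$.} We have $g(\infty)=h(\infty)$ exactly when $(h^{-1}g)_{21}=0$. By \eqref{E:entries}, the rule $f(g(\infty))=g'(\infty)$ therefore defines a bijection between the two orbits of $\infty$. It satisfies $f(\infty)=\infty$ and $f(g(x))=g'(f(x))$.

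Let $Y\subset\C$ be the $\rho(\Gamma)$-orbit of $\infty$ with the point $\infty$ removed. It is infinite because $\rho(\Gamma)$ is nonelementary. If $g$ and $h$ do not fix $\infty$, then
$$|g(\infty)-h(\infty)|=\left|\frac{g_{11}}{g_{21}}-\frac{h_{11}}{h_{21}}\right|=\frac{|(h^{-1}g)_{21}|}{|g_{21}|\,|h_{21}|}.$$
Together with \eqref{E:entries} this gives $|f(x)-f(y)|=C^{-1}|x-y|^\kappa$ for $x,y\in Y$. Replace $y$ by $m^{-N}y$, whose image is $(m')^{-N}f(y)$, and let $N\to\infty$. We get $|f(x)|=C^{-1}|x|^\kappa$.

In particular, a nonzero point of $Y$ has nonzero image. Conjugating $\rho$ and $\rho'$ by dilations $z\mapsto cz$ changes $C$ but not $b$ or $b'$, so we may assume that $1\in Y$ and $f(1)=1$. Then $C=1$, and
\begin{equation}\label{E:power}
|f(x)|=|x|^\kappa,\qquad |f(x)-f(y)|=|x-y|^\kappa\qquad(x,y\in Y).
\end{equation}

\medskip
\textbf{Step 3: the exponent.} The map $f$ sends $1,m,m^2$ to $1,m',(m')^2$. Thus $|m'-1|=|m-1|^\kappa$ and $|(m')^2-1|=|m^2-1|^\kappa$, and division gives $|m'+1|=|m+1|^\kappa$. The parallelogram law, applied to $m$ and to $m'$, now reads
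$$\frac{|m-1|^2+|m+1|^2}{2}=|m|^2+1,\qquad \frac{|m-1|^{2\kappa}+|m+1|^{2\kappa}}{2}=|m|^{2\kappa}+1.$$
If $\kappa>1$, the convexity of $t\mapsto t^\kappa$ yields
$$|m|^{2\kappa}+1\ \geq\ (|m|^2+1)^\kappa\ >\ |m|^{2\kappa}+1,$$
which is absurd. If $\kappa<1$, both inequalities are reversed. Hence $\kappa=1$.

\medskip
\textbf{Step 4: the conjugation.} By \eqref{E:power}, the points $x$ and $f(x)$ have the same distances from $0$ and from $1$, so $f(x)\in\{x,\bar x\}$. The same alternative holds for all nonreal points of $Y$, because $|x-\bar y|\neq|x-y|$ when $x,y\notin\R$. Thus $f=\sigma$ on $Y\cup\{\infty\}$, where $\sigma$ is the identity or complex conjugation. By equivariance, the M\"obius transformations $g'$ and $\sigma(g)$ agree on the infinite set $\sigma(Y)$, so they are equal. Undoing the normalizations gives $u$.

If both images lie in $\PSL(2,\R)$, then the fixed points of $b$ and $b'$ and both orbits of $\infty$ lie in $\R\cup\{\infty\}$. All normalizations can then be made in $\GL(2,\R)$, and $f$ is the identity.
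\end{proof}

\begin{rem}
The inequality in Step~3 is the scalar form of one of Clarkson's inequalities \cite{Cl}, which is strict unless the exponent $2\kappa$ equals $2$.
\end{rem}

\section{The projective limit set in a product of hyperbolic spaces}
\label{S:Products}

We now compare limit points with translation lengths. Put $n=q+r$ and $X=(\bbH^3)^q\times(\bbH^2)^r$, with base point $x_0=(o,\ldots,o)$. The complex factors come first, so the last factor is real whenever $r>0$. For $g=(g_1,\ldots,g_n)\in G$ let
$$D(g)=\bigl(d(o,g_1o),\ldots,d(o,g_no)\bigr),\qquad T(g)=\bigl(\ell(g_1),\ldots,\ell(g_n)\bigr).$$
If $T(g)\neq0$, its class $[T(g)]\in\RP^{n-1}$ is the \textit{translation direction} of $g$. We call a vector \textit{positive} if all its coordinates are positive.

The geometric boundary $\partial X$ is identified with the unit tangent sphere at $x_0$. A point $\xi=(\xi_1,\ldots,\xi_n)$ of this sphere is \textit{regular} if no $\xi_i$ vanishes. The \textit{projective limit set} $P_\Gamma$ of $\Gamma\leq G$ consists of the points $(\|\xi_1\|:\ldots:\|\xi_n\|)$, where $\xi$ runs over the regular points of $\overline{\Gamma x_0}\cap\partial X$.

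Let $V_\Gamma\subset\R_{\geq0}^n$ be the set of all limits $\lim D(\gamma_N)/t_N$ with $\gamma_N\in\Gamma$ and $t_N\to\infty$. The components of the unit vector pointing from $x_0$ to $\gamma x_0$ have norms given by $D(\gamma)/\|D(\gamma)\|$. Since the unit sphere is compact, it follows that
\begin{equation}\label{E:P}
P_\Gamma=\{[v]\mid v\in V_\Gamma\text{ is positive}\}.
\end{equation}

\begin{lemma}\label{L:Directions}
Let $\Gamma\leq G$ be such that each $p_i(\Gamma)$ contains a loxodromic element. Then $P_\Gamma\neq\emptyset$, and the closure of $P_\Gamma$ contains every translation direction of $\Gamma$.
\end{lemma}

\begin{proof}
Take $v=\lim D(\gamma_N)/t_N\in V_\Gamma$, an element $g\in\Gamma$ and a number $s>0$. We have $D(g^{\lfloor st_N\rfloor})/t_N\to sT(g)$. By the triangle inequality in each factor, a subsequence of $D(g^{\lfloor st_N\rfloor}\gamma_N)/t_N$ converges to a vector $w\in V_\Gamma$ with
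\begin{equation}\label{E:triangle}
|s\,\ell(g_i)-v_i|\ \leq\ w_i\ \leq\ s\,\ell(g_i)+v_i\qquad(i=1,\ldots,n).
\end{equation}
If $\ell(g_i)=0$, then $w_i=v_i$. If $\ell(g_i)>0$, then $w_i>0$ once $s$ is large. So for large $s$ the vector $w$ is positive in every coordinate in which $v$ or $T(g)$ is positive.

Start with $v=0$ and repeat this construction $n$ times, the $i$-th time with an element $g$ such that $\ell(g_i)>0$. The result is a positive vector in $V_\Gamma$, so $P_\Gamma\neq\emptyset$ by \eqref{E:P}.

Now let $v$ be this positive vector and let $g$ be any element with $T(g)\neq0$. For large $s$ the vector $w$ is positive, so $[w]\in P_\Gamma$. By \eqref{E:triangle}, $w/s\to T(g)$ as $s\to\infty$.
\end{proof}

\section{Arithmetic groups and their projections}
\label{S:Arithmetic}

After fixing the definitions, we prove two lemmas. The first passes from arithmeticity to translation lengths, and the second from a diagonal embedding back to arithmeticity.

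\subsection{Groups defined by quaternion algebras}
We follow \cite{Bo} and \cite[Chapter~8]{MR}. Let $A$ be a quaternion algebra over a number field $K$ with $q$ complex places, and suppose that $A$ is unramified at exactly $r$ real places. The $n$ unramified infinite places give embeddings $\phi_i$ of $A$ in $M(2,\C)$ for $i\leq q$ and in $M(2,\R)$ for $i>q$. We also write $\phi_i$ for the underlying embedding of $K$, so that $\tr\phi_i(x)=\phi_i(\tr x)$, where $\tr x$ is the reduced trace. Every other infinite place is real, and there $A$ becomes Hamilton's algebra. At such a place, elements of reduced norm $1$ have trace in $[-2,2]$.

Let $\Ord^1$ be the group of elements of reduced norm $1$ in an order $\Ord$ of $A$. For $x\in\Ord^1$ let $x^*$ be the image of $(\phi_1(x),\ldots,\phi_n(x))$ in $G$. An \textit{irreducible arithmetic group} is a subgroup of $G$ commensurable with such a group $(\Ord^1)^*$. For $(q,r)=(1,0)$ these are the \textit{arithmetic Kleinian groups}. For $(q,r)=(0,1)$ they are the \textit{arithmetic Fuchsian groups}, a name we also give to their conjugates in $\PSL(2,\C)$. Both classes are stable under conjugation and under complex conjugation.

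We quote one result \cite[Theorem~3.2.1]{MR}: \textit{if $H\leq\SL(2,\C)$ is nonelementary and $k=\Q(\tr H)$, then the $k$-span of $H$ is a quaternion algebra over $k$.}

\subsection{Arithmetic projections}
In both lemmas, $\Gamma$ is a nonelementary subgroup of a group commensurable with $(\Ord^1)^*$. Thus $\Gamma\cap(\Ord^1)^*$ has finite index in $\Gamma$.

\begin{lemma}\label{L:EqualLengths}
If $p_j(\Gamma)$ lies in an arithmetic Fuchsian or Kleinian group, then $\ell(g_i)=\ell(g_j)$ for all $g\in\Gamma$ and all $i$.
\end{lemma}

\begin{proof}
Let that group be defined by an order $\Rord$ in a quaternion algebra $B$ over $k$, and by an embedding $\psi:B\to M(2,\C)$ belonging to the only unramified infinite place. Fix $i$, and choose an automorphism $\tau$ of $\overline{\Q}$ with $\tau\circ\phi_j=\phi_i$ on $K$.

For each $g\in\Gamma$ there are $N\geq1$, $x\in\Ord^1$ and $y\in\Rord^1$ such that $g^N=x^*$ and $\phi_j(x)=\psi(y)$. Then
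$$\tr\phi_j(x)=\psi(\tr y),\qquad \tr\phi_i(x)=(\tau\circ\psi)(\tr y).$$
The embedding $\tau\circ\psi$ of $k$ does not depend on $g$. If it defined a ramified place of $B$, then $\tr\phi_i(x)$ would always lie in $[-2,2]$, and $p_i(\Gamma)$ would have no loxodromic element. Hence $\tau\circ\psi$ equals $\psi$ or $\overline\psi$ on $k$. The two traces are therefore equal or complex conjugate, and $N\ell(g_i)=N\ell(g_j)$.
\end{proof}

\begin{lemma}\label{L:Arithmetic}
Suppose that $g_i=u_i\,\sigma_i(g_n)\,u_i^{-1}$ for all $g\in\Gamma$ and all $i$, where $u_i\in\GL(2,\C)$ and $\sigma_i$ is the identity or complex conjugation. Then $p_n(\Gamma)$ lies in a group $S$ which is an arithmetic Fuchsian subgroup of $\PSL(2,\R)$ if $r>0$, and an arithmetic Kleinian group if $r=0$.
\end{lemma}

\begin{proof}
For $x\in\Ord^1$ with $x^*\in\Gamma$ we have $\phi_i(x)=\pm u_i\,\sigma_i(\phi_n(x))\,u_i^{-1}$. For each $i$ the sign is a homomorphism in $x$, and it is trivial on the kernel $\{\pm1\}$ of $x\mapsto x^*$. So $\Gamma$ has a normal subgroup $\Gamma_0\leq(\Ord^1)^*$ of finite index such that all signs are $+$ on the preimage $H\leq\Ord^1$ of $\Gamma_0$. On the field $k=\Q(\tr H)\subset K$ we then have $\phi_i=\sigma_i\circ\phi_n$. In other words, all $n$ unramified infinite places of $K$ lie over a single place $\nu$ of $k$.

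Use $\phi_n$ to identify $K$ with a subfield of $\C$ and $A$ with a subring of $M(2,\C)$. The group $H$ is nonelementary, so its $k$-span $B$ is a quaternion algebra over $k$. The natural map $B\otimes_kK\to A$ is an isomorphism, since its source is simple and the dimensions agree. An infinite place of $k$ other than $\nu$ extends to a place of $K$ which must be real and ramified in $A$. It is therefore real and ramified in $B$. At $\nu$ the algebra $B$ is unramified, because $H$ has a trace outside $[-2,2]$. Thus $\nu$ is the only unramified infinite place of $B$.

If $r>0$, then $B\subset M(2,\R)$ and $\nu$ is real. If $r=0$, we can arrange that $\nu$ is complex. Indeed, if it is real, choose a negative $\delta\in k$ whose other conjugates are positive, and replace $k$ by $k(\sqrt\delta)$ and $B$ by its span over this field. The new field has exactly one complex place, and the new algebra is ramified at all real places.

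Let $\Rord$ be the span of $H$ over the ring of integers of $k$. It is a ring that spans $B$ over $k$. It is finitely generated over $\Z$, because the $\Z$-span of $H$ lies in $\Ord$. So $\Rord$ is an order of $B$, and $\Lambda=\Rord^1/\{\pm1\}$ is an arithmetic group of the required kind containing $p_n(\Gamma_0)$.

Finally, $H$ is the full preimage of $p_n(\Gamma_0)$ in $\SL(2,\C)$. Conjugation by $p_n(\Gamma)$ therefore preserves $H$, hence $\Rord$, hence $\Lambda$. So $S=\Lambda\cdot p_n(\Gamma)$ is a group, and $[S:\Lambda]\leq[\Gamma:\Gamma_0]<\infty$. Thus $S$ is arithmetic, and it lies in $\PSL(2,\R)$ if $r>0$.
\end{proof}

\section{Groups with a one-point projective limit set}
\label{S:Main}

It remains to combine the three preceding sections.

\begin{theorem}\label{T:Main}
Let $\Gamma$ be a nonelementary subgroup of an irreducible arithmetic group in $\PSL(2,\C)^q\times\PSL(2,\R)^r$, where $q+r\geq2$. Then $P_\Gamma\neq\emptyset$, and conditions \textup{(i)--(iv)} of Theorem~A are equivalent. When they hold, $P_\Gamma=\{(1:\ldots:1)\}$, and $S$ can be chosen to be a Fuchsian subgroup of $\PSL(2,\R)$ if $r>0$ and Kleinian if $r=0$.
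\end{theorem}

\begin{proof}
Lemma~\ref{L:Directions} shows that $P_\Gamma\neq\emptyset$. Consider the condition
\begin{itemize}
\item[($*$)] there are $\kappa_1,\ldots,\kappa_n>0$ such that $\ell(g_i)=\kappa_i\,\ell(g_n)$ for all $g\in\Gamma$ and all $i$.
\end{itemize}
If $P_\Gamma$ is the single point $(\kappa_1:\ldots:\kappa_n)$, normalized by $\kappa_n=1$, then by Lemma~\ref{L:Directions} every $T(g)$ is a multiple of $(\kappa_1,\ldots,\kappa_n)$. So (i) implies ($*$). By Lemma~\ref{L:EqualLengths}, (ii) implies ($*$) as well.

Assume ($*$). Proposition~\ref{P:Rigidity}, applied to $\rho=p_n$ and $\rho'=p_i$, gives $g_i=u_i\,\sigma_i(g_n)\,u_i^{-1}$ for all $g\in\Gamma$. For $i>q$ both factors are real, so we can take $u_i\in\GL(2,\R)$ and $\sigma_i=\mathrm{id}$. With the group $S\supset p_n(\Gamma)$ of Lemma~\ref{L:Arithmetic} and $u=(u_1,\ldots,u_n)$, we get $u^{-1}\Gamma u\subset\Diag(S)$. This is (iv), with $S$ of the stated kind.

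Assume (iv), say $\Gamma\subset u\Diag(S)u^{-1}$. Each $p_i(\Gamma)$ lies in the arithmetic group $u_i\,\sigma_i(S)\,u_i^{-1}$, which gives (iii) and hence (ii). Moreover, let $g\in\Gamma$ correspond to $s\in S$. Since $u_i\circ\sigma_i$ is an isometry of $\bbH^3$, we have $d(o,g_io)=d(y_i,sy_i)$ with $y_i=(u_i\circ\sigma_i)^{-1}(o)$. This differs from $d(o,so)$ by at most $2d(o,y_i)$. The differences between the coordinates of $D(g)$ are thus bounded on $\Gamma$, so $V_\Gamma\subset\R\cdot(1,\ldots,1)$. As $P_\Gamma$ is nonempty, \eqref{E:P} gives $P_\Gamma=\{(1:\ldots:1)\}$, which is (i).
\end{proof}

\begin{rem}
The equivalence of (i) with being conjugate to a diagonal group used only Sections~\ref{S:Lengths} and~\ref{S:Products}. It therefore holds for every nonelementary subgroup of $G$, discrete or not, if $S$ is allowed to be any subgroup of $\PSL(2,\C)$.
\end{rem}

\end{document}
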